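# A constant-factor approximation algorithm for the minimum sum of radii problem with uniform capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

In the capacitated minimum sum of radii problem, we split $n$ points of a metric space into at most $k$ clusters of at most $U$ points each and minimize the sum of the cluster radii. Without capacities, this problem has long had constant-factor approximations, and it now has a PTAS. With capacities, the published constant-factor algorithms take time exponential in $k$.

We give a deterministic polynomial-time $O(1)$-approximation algorithm for every metric. It violates neither the capacity nor the number of clusters. This answers an open question of Bandyapadhyay, Lochet, and Saurabh for uniform capacities. The same guarantee holds for the sum of the diameters.

Our algorithm is a dynamic program over polynomially many cells. For each cell, it stores a convex function that describes the trade-off between cost and unused capacity. The stored costs enter the next level with factor exactly one, so the losses of different levels do not multiply.

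## 1 Introduction.

A clustering algorithm groups the points of a metric space into a prescribed number $k$ of clusters. In Minimum Sum of Radii, each cluster pays its own radius. This objective rewards keeping every cluster small, while $k$-Center looks only at the largest one.

The uncapacitated problem is now well understood. Charikar and Panigrahy [7] gave the first constant-factor approximation. After an improvement by Friggstad and Jamshidian [12], Buchem, Ettmayr, Rosado, and Wiese [6] reached the ratio $3+\epsilon$, even with outliers. Recently, Grandoni, Gupta, and Yadav [15] found a PTAS.

In many applications a cluster can hold only a limited number of points. In *Capacitated Minimum Sum of Radii*, we are given a metric space $(X,d)$ with $n$ points and integers $k$ and $U$. We must partition $X$ into at most $k$ clusters of at most $U$ points each and choose a center in $X$ for each cluster. We minimize the sum of the radii. In *Capacitated Minimum Sum of Diameters*, we minimize the sum of the diameters instead.

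The algorithms above replace overlapping balls by one larger ball, which is impossible under capacities. Buchem et al. [6] point out that no polynomial-time $O(1)$-approximation is known. Bandyapadhyay, Lochet, and Saurabh [2, Question 1] ask whether one exists, even for uniform capacities. Progress so far concerns running times of the form $f(k)n^{O(1)}$, where the ratio has dropped from $28$ to $2$ [16, 2, 18, 11, 10]. Any ratio below $2$ is NP-hard [10].

### 1.1 Our contribution.

We present a deterministic polynomial-time $O(1)$-approximation algorithm for both capacitated problems (Theorem 4 and Table 1). By the hardness result, a constant ratio is the best possible for the sum of radii unless $\mathsf P=\mathsf{NP}$. Our ratio and the exponent of our running time are very large absolute constants. Non-uniform capacities remain open.

| Running time | Ratio for the sum of radii | Source |
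|---|---|---|
| $f(k)n^{O(1)}$ | $28$ | [16] |
| $f(k,\epsilon)n^{O(1)}$ | $4+\epsilon$, then $3+\epsilon$ | [2], [18, 11] |
| $f(k)n^{O(1)}$ | $2$ | [10] |
| $n^{O(1)}$ | $O(1)$ | **this paper** |

*Table 1: Approximation ratios for uniform capacities.*

We fill every cluster up to size $U$ with dummy points, which we call *waste*. The bound $k$ then becomes a budget on the waste, and sets of points interact only through their sizes modulo $U$.

First, we define polynomially many *cells*. Each is a ball from which constantly many balls have been removed. For each cell, we compute a convex function that bounds its cost in terms of its waste. To do so, we start from a fractional *prediction* of where the clusters lie. The prediction tells us which smaller cells to contract. We then find either a good solution or a direction in which the prediction is wrong. Online gradient ascent ensures that the predictions are good on average.

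Second, we solve the contracted instance, in which any one group of vertices is unlikely to interact with the rest. By convexity, each group acts as a list of buyers and sellers of single units of capacity. Because interactions are rare, a constant fraction of the best fractional packing of trades outweighs the predicted gain from them. This lets us keep the stored costs with factor one and lose a constant only on the connections made at the current level.

Finally, we interpolate between two Lagrangian solutions to meet the waste budget exactly.

### 1.2 Other related work.

Dai and Li [9] and Feng et al. [10] study non-uniform capacities and separate sets of facilities in time $f(k)n^{O(1)}$.

Several of our tools come from earlier work. Recursive ball carving goes back to Bartal [3], and Gibson et al. [13] applied recursive partitioning to the sum of radii. The PTAS in [15] also builds its decomposition around an LP-based proxy of the optimum and exploits local sparsity. Our use of predictions is a form of round-or-cut, see, e.g., [1]. We use the moat growing of Goemans and Williamson [14]. Zhao and Xiao [20] also use it to obtain a tree of regions with small fractional cuts. Lemma 8 adapts the primal-dual method of [17, 7]. Patching two Lagrangian solutions with Lovász's gasoline lemma is due to Berger et al. [4].

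## 2 $O(1)$-approximation algorithm.

We minimize the sum of the diameters. Any point of a cluster can serve as its center, so this loses at most a factor of $2$ for the sum of the radii. We assume that $k,U\le n\le kU$, that $n$ exceeds a large constant, and that $\mathrm{OPT}>0$. The other cases are easy.

We guess $B\in[\mathrm{OPT},2\mathrm{OPT}]$ and replace the distance $d$ between any two distinct points by $\min\{n^2,\max\{1,\lceil nd/B\rceil\}\}$. This is a metric in which the optimum is at most $2n$. It suffices to find a solution of cost $O(n)$, since its clusters contain no truncated distance.

A *reference* $F$ is a feasible partition into exactly $k$ nonempty clusters of total diameter at most $2n$. In each cluster, we pick a point $c$ and place dummies at $c$ until the cluster has $U$ *objects* (points or dummies). We associate with the cluster the *ball* $(c,r)$, where $r\ge1$ is the least power of two that is at least its diameter. We write $B(c,r)=\{p\in X:d(c,p)\le r\}$. A ball $(c,r)$ *covers* $p$ if $d(c,p)\le10r$.

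We add further balls to $F$. For $R=2,4,8,\dots$, we repeat the following as long as possible. If for some point $c$ the parentless balls of radius less than $R$ centered in $B(c,R)$ have total radius at least $2R$, we create $(c,R)$ as their parent. This lowers the total radius of the parentless balls by at least $R$. Hence all balls together have radius at most $12n$. Let $(c^+,r^+)$ be the parent of $(c,r)$, with $r^+=\infty$ if there is none. Then:

- **H1.** $B(c,ar)\subseteq B(c^+,ar^+)$ for every $a\ge2$.
- **H2.** For each point $p$ and power of two $R$, the balls with $r<R<r^+$ centered in $B(p,R)$ have total radius at most $2R$.

Let $\Lambda=2^{30}$. The constants $\varepsilon,\gamma_0,\Lambda_1,C_0,M_1,M_2,M_3$ will be fixed in this order.

**Definition 1.** Let $s\le2^{11}n$ be a power of two. A *cell* of *scale* $s$ with center $o$ is a set $Q$ obtained from $B(o,\rho)$, with $\rho\le s$, by removing at most $\Lambda_1$ sets $B(c_i,\rho_i)$. All radii are integers.

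A *$w$-solution* of $Q$ partitions $Q$ and $w$ dummies into clusters of exactly $U$ objects and one *leftover* of fewer than $U$ objects. Its cost is the total diameter of the clusters, ignoring dummies.

There are polynomially many cells. The *halo* of a ball $(c,r)$ is $B(c,\Lambda r)$. The ball is *small* for $Q$ if $\Lambda r\le s$. A small ball is *interior* if its halo lies in $Q$. It is a *boundary* ball if its halo meets both $Q$ and $X\setminus Q$.

For a reference $F$, let $w_Q(F)$ be the number of its dummies in $Q$, and define

$$I_Q=\sum_{\text{interior}}r\,\bigl(2-\min\{1,r^+/s\}\bigr),\qquad \partial_Q=\sum_{\text{boundary}}\min\{r^+,s\}.$$

Let $T_Q$ be $s/U$ times the number of objects in $Q$ whose cluster has a ball that is not small. The *potential* is $\Phi_Q=M_1T_Q+M_2\partial_Q+M_3I_Q$.

We prove the next lemma in Subsection 2.3 by induction on the scale, and the one after it in Subsection 2.4.

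**Lemma 2.** In polynomial time, we can compute for each cell $Q$ a convex function $g_Q\ge0$ on $\{0,\dots,n^2\}$ and, for each $w$, a $w$-solution of cost at most $g_Q(w)+C_0s$. Moreover, $g_Q(w_Q(F))\le\Phi_Q(F)$ for every reference $F$.

**Lemma 3.** Given the output of Lemma 2, we can compute a feasible solution of cost $O(n)$ in polynomial time.

Together, they yield our result.

**Theorem 4.** There are deterministic polynomial-time $O(1)$-approximation algorithms for Capacitated Minimum Sum of Radii and Capacitated Minimum Sum of Diameters with uniform capacities.

### 2.1 Networks.

Let $V$ be a set of vertices in a metric space, with a *root* $o$. Several vertices may share a location. A *network* is a multiset of *elements* of two kinds:

- A *link* $uv$ costs $d(u,v)$ and carries any flow in either direction.
- A *hub* has a center, a radius $R$, and a *scope* of vertices within distance $R$ of the center. It costs $R$. It can move nonnegative amounts, at most $U$ in total, from its scope to its center.

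The network *routes* $\delta\in\mathbb Z^V$ if it has an integral flow with
$$\delta_v+\mathrm{inflow}(v)-\mathrm{outflow}(v)\equiv0\pmod U\quad\text{for all }v\ne o.$$

An element *crosses* $S\subseteq V$ if it has vertices both inside and outside $S$. It is *bad* for $S$ if it crosses $S$ and is a link, a hub centered in $S$, or a hub of radius at most $\operatorname{diam}(S)/4$. We write $\mathrm{bad}_S(N)$ for the number of such elements of $N$. We set $\mathrm{touch}_S(N)=1$ if some element crosses $S$, and $0$ otherwise. The functions $\mathrm{bad}_S$ and $\mathrm{cost}$ extend linearly to fractional networks.

We use four lemmas. Lemma 6 is proved in Section 3 and the others in the appendices. All their algorithms run in polynomial time.

**Lemma 5.** Suppose that $N$ routes $\delta$ and each vertex $v$ holds $\delta_v\bmod U$ objects within distance $s_v$. We can partition these objects into clusters of size $U$ and one leftover. The clusters have total diameter at most $4\,\mathrm{cost}(N)+2\sum_vs_v$.

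**Lemma 6.** There is a constant $\varepsilon\in(0,1)$ such that the following holds for every constant $\gamma_0\ge1$. We are given a fractional network $\bar N$ and, for each vertex, a convex function $\psi_v$ on an integer interval that contains a multiple of $U$. We can compute

- a vector $\hat\delta$ and a network $\hat N$ that routes it, and
- a family of sets $S$ with weights $W_S,\kappa_S\ge0$, where $\mathrm{bad}_S(\bar N)\le\varepsilon$ and $\sum_SW_S=O(\mathrm{cost}(\bar N)+1)$,

such that for every $\delta$ and every network $N$ that routes $\delta$,

$$\begin{aligned}\sum_v\psi_v(\hat\delta_v)+\gamma_0\,\mathrm{cost}(\hat N)\le{}&\sum_v\psi_v(\delta_v)+O(\mathrm{cost}(N)+\mathrm{cost}(\bar N)+1)\\&+\sum_S\bigl(W_S\,\mathrm{bad}_S(N)+\kappa_S(\mathrm{touch}_S(N)-3\varepsilon)\bigr).\end{aligned}$$

Suppose that we are also given $\Delta\ge1+\mathrm{cost}(\bar N)$ and require this inequality only for networks $N$ whose connected components have total diameter at most $\Delta$. Then we can ensure that each element of $\hat N$ costs $O(\Delta)$.

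**Lemma 7.** There is a constant $\gamma_0\ge4$ with the following property. Let each vertex have an integer $m_v$ and a convex function $g_v$. A *plan* is a pair $(w,N)$ such that $N$ routes $m+w$. Its *waste* is $w(V)$ and its *price* is $\sum_vg_v(w_v)+\gamma_0\,\mathrm{cost}(N)$.

Take two plans whose hubs have radius at most $\Delta$, and a convex combination of them with integral waste $\bar w$. We can compute $w$ with $w(V)=\bar w$, a vertex $z$, and a network $N$ that routes $m+w$ if $z$ is exempt from the congruence like the root. The value $\sum_vg_v(w_v)+4\,\mathrm{cost}(N)$ exceeds the price of the combination by at most $O(\Delta)$.

**Lemma 8.** We are given a family of balls and a set of points $p$, called clients, with intervals $[a_p,b_p]$. A ball is *admissible* for $p$ if it covers $p$ and its radius is in $[a_p,b_p]$. If each client has an admissible ball, we can compute values $\alpha_p\ge0$ and a subfamily of *kept* balls such that:

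1. For each ball $(c,r)$, the clients for which it is admissible have $\sum\alpha_p\le r$.
2. Each kept ball has a set of such clients with $\sum\alpha_p=r$, and these sets are disjoint.
3. Each client $p$ has a kept ball $(c,R)$ with $R\in[a_p,b_p]$ and $d(p,c)\le30R$.

### 2.2 Computing the children of a cell.

Fix a cell $Q$ with center $o$ and scale $s$. We consider only its interior and boundary balls. The *type* of a ball is $\beta=(c,r,c^+,r^+)$.

The *feature vector* $\varphi(F)$ has two kinds of coordinates. First, $\varphi_\beta$ is the number of balls of type $\beta$. Second, for $p\in Q$ and a power of two $b\le s/\Lambda$, the coordinate $\varphi_{p,b,\beta}$ indicates whether the largest ball of radius at most $b$ covering $p$ has type $\beta$. Ties are broken arbitrarily. By H1, only types that cover $p$ and have $r\le b<r^+$ can occur, and we keep coordinates only for these.

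The *uplink* of a boundary ball joins $c$ to $c^+$ if the parent is small, and to $o$ otherwise. It has length at most $2\Lambda\min\{r^+,s\}$. A small parent is again a boundary ball, so the uplinks connect every boundary ball to $o$.

A *prediction* is a vector $x\ge0$ that satisfies the following linear constraints, as does every $\varphi(F)$.

- **P1.** $\sum_\beta rx_\beta\le12n$ and $x_{p,b,\beta}\le x_\beta$.
- **P2.** H2 holds when each type is counted with weight $x_\beta$.
- **P3.** Give the uplink of each boundary type $\beta$ capacity $x_\beta$. Then for each $p$ and $b$, one can simultaneously send $x_{p,b,\beta}$ units from the center of each boundary type $\beta$ to $o$.

The functions $I_Q$ and $\partial_Q$ are linear in the features, so they are defined for predictions.

For a set $Z\ni o$ of *anchors*, let $t(p)=\min\{d(p,Z),s/\Lambda\}$. Let $b(p)$ be the largest power of two that is at most $t(p)/100$. For a property $E$ of types, let $x_p[E]$ be the sum of $x_{p,b(p),\beta}$ over the types with that property. This is zero if $b(p)<1$. A ball is *outer* if $r>t(c)/200$.

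**Lemma 9.** Given a prediction $x$, we can compute anchors $Z$, a tree that contains them, and disjoint cells $Q_v\subseteq Q$, the *children*, with centers $c_v$ and scales $s_v$. Write $I_v,\partial_v,T_v,\Phi_v$ for the quantities of $Q_v$, and let $J=I_Q-\sum_vI_v$. Then:

(a) $t(c_v)\ge2^{22}s_v$ and $B(c_v,3s_v)\subseteq Q$.

(b) For each $s'$, every point is within distance $5s'$ of only $O(1)$ centers of children of scale $s'$.

(c) $x_{c_v}[r\ge s_v]<\varepsilon$ for each child, and $x_p[r\ge0]<\varepsilon$ for each *bare* point $p\in Q\setminus\bigcup_vQ_v$.

(d) $\sum_v(s_v+\partial_v(x))=O(J(x))$, and the tree has length $O(J(x)+\partial_Q(x))$.

We first note consequences of (a). The interior and boundary balls of a child are interior balls of $Q$, and no outer ball is interior to a child. Every ball contributes nonnegatively to $J$, and the following lower bounds hold.

- **J1.** A ball interior to no child contributes at least $r$ to $J$ if it is interior to $Q$, and at least $r$ to $\partial_Q$ otherwise.
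- **J2.** A ball interior to $Q_v$ with $r^+\le s/2$ contributes at least $\frac r2\min\{1,r^+/s_v\}$ to $J$.

*Proof of Lemma 9.* **Step 1: anchors.** Start with $Z=\{o\}$. While some $p\in Q$ has
$$x_p[\text{boundary, or }r\ge t(p)/\Lambda]\ge\varepsilon/4,$$
add $p$ to $Z$. The types counted here *pay* for $p$. Afterwards such a type is outer and every point it covers has $t\le20r$, so it never pays again.

If the payers with $r\ge t(p)/\Lambda$ have weight at least $\varepsilon/8$, we link $p$ to the nearest earlier anchor. The length is at most $\Lambda t(p)$, which is $O(\sum rx_\beta)$ over these payers.

Otherwise, the boundary payers have weight at least $\varepsilon/8$. Add an edge of capacity $x_\beta$ from $p$ to the center of each payer. By P3, these edges and the uplinks carry $\varepsilon/8$ units from $p$ to $o$. Scaled by $8/\varepsilon$, the capacities form a fractional Steiner tree for $o$ and all anchors of this second kind. The algorithm of [14] finds a Steiner tree of at most twice that cost. By J1, the total length is $O(J(x)+\partial_Q(x))$.

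**Step 2: centers.** Call $(c,R)$ *supported* if it covers some $q\in Q$ with $x_q[r\ge R]\ge\varepsilon/2$. Since Step 1 has ended,
$$x_q[\text{interior and }R\le r<t(q)/\Lambda]\ge\varepsilon/4.\tag{1}$$
Hence $t(c)\ge(\Lambda-10)R$ and $B(c,(\Lambda-20)R)\subseteq Q$. This gives (a) for the scale $128R$.

The clients are the points $p\in Q$ with $x_p[r\ge1]\ge\varepsilon$. Let $a_p$ be the largest power of two $a$ with $x_p[r\ge a]\ge\varepsilon$, and define $a'_p$ likewise with $\varepsilon/2$. We apply Lemma 8 to the supported balls and the intervals $[a_p,\infty)$. We claim the following.

- **D.** If $R$ is a power of two and $t(c)\ge10^4R$, then the kept balls of radius at most $R$ centered in $B(c,R)$ have total radius at most $128R/\varepsilon$.

It suffices to bound $\sum\alpha_p$ over the clients $p\in B(c,11R)$ with $a_p\le R$. If one of them has $a'_p\ge2R$, then $(c,2R)$ is supported and admissible for all of them. The sum is then at most $2R$.

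Otherwise, each of them has $x_p[a_p\le r\le a'_p]\ge\varepsilon/2$, and the types counted here are admissible for $p$. They are centered in $B(c,21R)$ and have $r\le R$ and $r^+>t(p)/100>32R$. By P1 and P2, $\frac\varepsilon2\sum\alpha_p\le\sum rx_\beta\le64R$. This proves D, and (b) follows.

**Step 3: radii.** We scan the kept balls $(c_v,R_v)$ by non-increasing radius and set $s_v=128R_v$. We skip $v$ if the sets carved so far cover $B(c_v,s_v)$. Otherwise, we choose an integer $\rho_v\in[s_v/2,s_v]$ and carve $B(c_v,\rho_v)$. The child $Q_v$ is its part outside the earlier sets.

For each client $p$, the set $B(p,a_p)$ is covered by carved sets of scale at least $128a_p$. This proves (c).

Next we bound $\sum s_v$. Consider a type counted in (1) for a child $v$. Its halo contains $B(c_v,s_v)$, so it is interior to no earlier child. It is too large to be small for $v$ or a later child. By D, the children for which it is counted have $\sum R_v=O(r)$. So J1 gives $\sum_vs_v=O(J(x))$.

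It remains to choose the radii. Say that a child $u$ *passes* a kept ball $v$ if $s_v\le s_u$ and $|d(c_u,c_v)-\rho_u|\le4s_v$. We maintain two invariants: each child passes at most $K'$ kept balls, and each kept ball is passed by at most $\Lambda_1$ children. Here $K'$ is a constant. The second invariant shows that $Q_v$ is a cell, because every earlier set that meets $B(c_v,\rho_v)$ comes from a child that passes $v$.

Let $\tau=100K'$. When choosing $\rho_u$, we forbid all values that pass some $v$ with $s_v\le s_u/\tau$ that has already been passed $\Lambda_1/2$ times. Such a $v$ is within distance $2s_u$ of $c_u$, so every child that passes $v$ also passes $u$. Hence there are at most $2K'$ such $v$. Each forbids at most $9s_u/\tau$ values, so at least $s_u/4$ values remain.

A ball $v$ is therefore passed at most $\Lambda_1/2$ times by children of scale at least $\tau s_v$. By (b), it is passed $O(\log\tau)$ times by the others. This fixes $\Lambda_1$ as a large even constant.

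Say that $u$ *splits* a type that is small for $u$ if its halo has points both inside and outside $B(c_u,\rho_u)$ and is not covered by earlier carved sets. Let $\mathrm{split}(u)$ be the sum of $x_\beta\min\{r^+,s_u\}$ over these types. We choose an allowed $\rho_u$ for which both $\mathrm{split}(u)$ and the number of passed balls are at most three times their averages over the allowed values. By D, the latter average is $O(1)$, which fixes $K'$.

A type is split by an $O(r/s_u)$ fraction of the allowed values, and only if it is centered in $B(c_u,2s_u)$. By P2, the types with $r^+>2s_u$ contribute $O(s_u)$ to the average of $\mathrm{split}(u)$. Any other type contributes $O(x_\beta rr^+/s_u)$.

We sum the latter contribution over $u$. By (b), there are $O(1)$ terms per scale, so the sum is $O(x_\beta r)$. If the type is interior to $Q_v$, then no child after $v$ contributes, and the sum is $O(x_\beta r\min\{1,r^+/s_v\})$. By J1 and J2, $\sum_u\mathrm{split}(u)=O(J(x))$.

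Finally, let a type be a boundary type of $Q_v$. Either $v$ splits it, or its halo lies in $B(c_v,\rho_v)$ and an earlier child splits it. The second case occurs for at most one $v$. Thus $\sum_v\partial_v(x)\le2\sum_u\mathrm{split}(u)$, which completes (d). ∎

### 2.3 Computing the table of a cell.

**Lemma 10.** Assume Lemma 2 for all smaller scales. Given a prediction $x$ and $\bar w\in\{0,\dots,n^2\}$, we can compute a $\bar w$-solution of some cost $f$, a number $\lambda\in[0,n^3]$, and a vector $a$ with polynomially bounded entries such that every reference $F$ satisfies
$$f\le\Phi_Q(F)+\lambda(w_Q(F)-\bar w)+\langle a,\varphi(F)-x\rangle+(C_0-1)s.\tag{2}$$

*Proof.* Apply Lemma 9. The *items* are the children and the bare points. Item $v$ has $m_v$ points. For a child we write $g_v=g_{Q_v}$. A bare point $v$ has $c_v=v$, $s_v=0$, and $g_v=0$ on $\{0,\dots,n^2\}$. The set $V$ has a vertex at $c_v$ for each item, and a *junction* vertex for each point of $B(o,2s)$. The root is the junction at $o$.

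**Exports.** Consider the outer types with their weights $x_\beta$, together with the ball $(o,s)$ with weight $1$. For an item $v$, let $b_v\le s$ be the least radius such that those of radius at most $b_v$ that cover $c_v$ have weight at least $\varepsilon$.

Apply Lemma 8 to the clients $c_v$ with intervals $[1,b_v]$. The kept balls have total radius at most $\sum\alpha_v=O(J(x)+\partial_Q(x)+s)$. Each is within distance $O(R)$ of $Z$. We use them, enlarged $30$ times and linked to the anchor tree, as hubs. After this fixed cost, each item $v$ can *export* any amount $e$ to the root at cost $30b_ve/U$.

Fix $\lambda\in[0,n^3]$. For an item, define the convex function
$$\psi_v(\delta)=\min\{g_v(w)+\lambda w+30\gamma_0b_ve/U:\ m_v+w-e=\delta,\ 0\le w\le n^2,\ 0\le e\le2n^2\}.$$
For a junction, $\psi_v$ has domain $\{0\}$ and value $0$.

**The network of a reference.** The network $N(F)$ contains the anchor tree and the uplinks of the boundary balls of $Q$ and of all children. An uplink to $c_v$ ends at the vertex of item $v$. In addition, each ball $(c,r)$ that is interior to no child contributes the following.

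- A hub at $c$ of radius $2r$. Its scope consists of the items $v$ with $s_v\le r$ that have a point in $B(c,r)$, except those with $b_v\le r$ if the ball is outer.
- A link from $c$ to each child $v$ with $s_v/\Lambda<r<s_v$ that has a point in $B(c,r)$.
- If the ball is outer, a link from $c$ to the nearest anchor.

Apart from the fixed tree, $N(F)$ is linear in the features, so $N(x)$ is defined. By Lemma 9(b) and J1, both networks cost the length of the tree plus $O(J+\partial_Q+\sum_v\partial_v)$, evaluated at $F$ and $x$ respectively.

Let $w_v$ be the number of dummies of $F$ in item $v$. Let $e_v$ count the objects of $v$ whose cluster has a ball that is not small for $Q$, or an outer ball with $r\ge b_v$. We claim that $N(F)$ routes $\delta_v=m_v+w_v-e_v$.

Clusters whose ball is interior to a child contribute multiples of $U$, so we ignore them. Every other object that is not counted in $e_v$ moves to the center of its cluster. It uses the hub, a direct link, or the uplinks of a child for which the ball is a boundary ball. A center that receives all $U$ objects is balanced. Any other center that receives objects belongs to a boundary ball of $Q$ or to an outer ball, so links connect it to the root. This proves the claim.

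By induction and the definition of $e_v$,
$$\sum_v\psi_v(\delta_v)\le\sum_v\Phi_v(F)+\lambda w_Q(F)+O(J+\partial_Q+T_Q)(F).\tag{3}$$
Also,
$$\sum_vT_v(F)\le\tfrac12T_Q(F)+O(J+\partial_Q)(F).\tag{4}$$
Indeed, a cluster whose ball is small for $Q$ contributes at most $\Lambda r$ to the left side of (4), and it contributes only if its ball is interior to no child.

**Crossings are rare.** Let $S\subseteq V$ contain an item. Among its items, let $u$ have the least $s_u$ and let $v$ have the largest $b_v$. Consider a hub of $N(F)$ of radius $2r>\operatorname{diam}(S)/4$ whose scope meets $S$. Its ball covers both $c_u$ and $c_v$.

If this ball is not outer, then $s_u\le r\le b(c_u)$. If it is outer, then $r<b_v$. So the following linear function is at least $1$ at $\varphi(F)$:
$$\chi_S=\sum_{\beta:\ r\ge s_u}\varphi_{c_u,b(c_u),\beta}+\sum_{\text{outer }\beta\text{ covering }c_v,\ r<b_v}\varphi_\beta .$$
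By Lemma 9(c) and the choice of $b_v$, we have $\chi_S(x)<2\varepsilon$. Set $\chi_S=0$ if $S$ has no item. In all cases,
$$\mathrm{touch}_S(N(F))\le\mathrm{bad}_S(N(F))+\chi_S(F).$$

**A plan for each $\lambda$.** Apply Lemma 6 with $\bar N=N(x)$. Read off the wastes $\hat w_v$ and the exports from $\hat\delta$, and add the hubs for the exports. This gives a plan in the sense of Lemma 7. Let $H$ be its price plus $(C_0+2)\sum_vs_v$.

We write $\lesssim$ for inequalities that hold up to a term $\langle a,\varphi(F)-x\rangle$, where $a$ is computed by the algorithm and does not depend on $F$. Under $\lesssim$, any linear function of the features may be evaluated at $x$ instead of $F$, and conversely.

The sum over $S$ in Lemma 6 is then $\lesssim\sum_SW_S$, because $\mathrm{bad}_S(N(x))+\chi_S(x)\le3\varepsilon$. By Lemma 9(d), $\sum_v\partial_v(F)\lesssim O(J(F))$. Combining these facts with (3) and (4), and evaluating at $F$, we obtain

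$$\begin{aligned}H+\lambda\hat w(V)\lesssim{}&M_3(I_Q-J)+CM_2J+M_1\bigl(\tfrac12T_Q+C(J+\partial_Q)\bigr)\\&+C'(J+\partial_Q+T_Q)+\lambda w_Q+Cs.\end{aligned}$$

Here $C$ depends on none of $C_0,M_1,M_2,M_3$, and $C'$ depends only on $C_0$ among them. Choose $M_1=2C'$, $M_2=CM_1+C'$, and $M_3=C(M_1+M_2)+C'$. Then
$$H+\lambda\hat w(V)\lesssim\Phi_Q(F)+\lambda w_Q(F)+Cs.\tag{5}$$

**Meeting the target.** A plan yields a $\hat w(V)$-solution of cost at most $H$. To obtain it, take the stored $\hat w_v$-solution of each child. Then apply Lemma 5 to their leftovers and to the bare points with their dummies.

If the plan for $\lambda=0$ has waste at most $\bar w$, we add the missing dummies at extra cost at most $2s$. If the plan for $\lambda=n^3$ has waste above $\bar w$, then (5) implies (2) for an arbitrary $\bar w$-solution, since that costs at most $n^3$.

Otherwise, binary search finds two multipliers whose plans have waste on opposite sides of $\bar w$. We make them so close that the difference of the multipliers times either waste is at most $1$. Take the convex combination of the two inequalities (5) with average waste $\bar w$. Apply Lemma 7 with $\Delta=O(s)$, link $z$ to the root, and convert as above.

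In every case we obtain (2) with an additive term $O(s)$ that does not depend on $C_0$ or on $M_1,M_2,M_3$. This fixes $C_0$. The entries of $a$ are polynomially bounded, as noted at the end of Section 3. ∎

*Proof of Lemma 2.* We use online gradient ascent with lazy projections [21]. On a polytope of diameter $D$, it chooses points $x_1,\dots,x_T$, and after choosing $x_i$ it sees a vector $a_i$ of norm at most $G$. It guarantees $\sum_i\langle a_i,y-x_i\rangle=O(DG\sqrt T)$ for every point $y$ of the polytope.

For each $\bar w$, run it on the polytope of predictions, with the vectors $a_i$ from Lemma 10. After polynomially many rounds, the average of $\langle a_i,\varphi(F)-x_i\rangle$ is at most $1$ for every $F$. Let $f(\bar w)$ be the least cost found and $\bar\lambda$ the average multiplier. Averaging (2) shows that the affine function
$$w\mapsto f(\bar w)-C_0s-\bar\lambda(w-\bar w)$$
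is at most $\Phi_Q(F)$ at $w=w_Q(F)$, for every $F$. Let $g_Q$ be the maximum of $0$ and these functions over all $\bar w$. ∎

### 2.4 Computing a feasible solution.

*Proof of Lemma 3.* We run the same procedure on $X$ with $\bar w=kU-n$, as if $X$ were a cell of infinite scale. All balls are interior. We set $I_X=2\sum r$ and $\partial_X=T_X=0$. There are no anchors, outer balls, or exports. We take $t=\infty$ and let $b(p)$ be the largest possible radius. The root is a new vertex at distance $n^{10}$ from all others.

Lemma 9 and the proof of (5) are unchanged, except that the additive term $Cs$ becomes $O(1)$.

By P1, $J(x)=O(n)$. Hence $\mathrm{cost}(N(x))$ and $\sum_vs_v$ are $O(n)$. Each element of $N(F)$ lies within distance $O(r)$ of the center of a ball $(c,r)$ of $F$, or within distance $O(s_v)$ of some $c_v$. So the components of $N(F)$ have total diameter $O(n)$.

We may therefore use Lemma 6 with $\Delta=O(n)$. The resulting plans avoid the root, and their hubs have radius $O(n)$. In particular, $n$ plus the waste of a plan is divisible by $U$.

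If the plan for $\lambda=0$ has waste at most $\bar w$, it already gives at most $k$ clusters. In the interpolation case, Lemma 7 loses only $O(n)$. The vertex $z$ needs no link to the root: it is balanced because all other vertices are and the total is $kU$. The leftover is empty for the same reason.

Thus every round returns a feasible solution that satisfies (2) with additive term $O(n)$. Every reference has waste exactly $\bar w$ and $\Phi_X(F)=O(n)$. So the best solution found by gradient ascent costs $O(n)$. ∎

## 3 The single-level problem.

In this section, we prove Lemma 6. By scaling the distances, we assume that $\gamma_0=1$. We need two lemmas, proved in Appendices B and A.

**Lemma 11.** Given a fractional network $\bar N$ and $\varepsilon\in(0,1)$, we can compute a laminar family of *nodes* that includes $V$. For each node $A$, we also compute a tree $T_A$ that spans its *core* $K_A$, the part of $A$ outside its children. These satisfy:

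1. $o\in K_V$ and $\sum_A\mathrm{len}(T_A)=O(\mathrm{cost}(\bar N)/\varepsilon)$.
2. For $A\ne V$, we have $\operatorname{diam}(A)\le\mathrm{len}(T_A)$ and $\mathrm{bad}_A(\bar N)\le\varepsilon$.

**Lemma 12.** We are given $\gamma>0$, a vertex $c$, and particles with real prizes located within distance $r$ of $c$. We can compute a concave function $\Gamma$ such that:

1. $\Gamma(|Y|)\ge\mathrm{prize}(Y)-8\gamma\,\mathrm{len}(T)$ for each set $Y$ of particles and each tree $T$ that contains $c$ and $Y$.
2. For each possible size $a$, we can find such a pair with $|Y|=a$ and $\mathrm{prize}(Y)-\gamma\,\mathrm{len}(T)\ge\Gamma(a)-2\gamma r$. Its tree uses only $c$ and locations of particles.

Apply Lemma 11 and set $W_A=\mathrm{len}(T_A)+1/|V|$. Fix a *portal* $z_A\in K_A$, with $z_V=o$. Bottom-up, we construct for each node $A\ne V$ a convex function $\Psi_A$, defined at some multiple of $U$, with the following property.

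- **R.** For each $\delta$ in its domain, we can choose values $\hat\delta_p$ for $p\in A$, with sum congruent to $\delta$, and a network on $A$ that routes them with root $z_A$. The sum of $\sum_p\psi_p(\hat\delta_p)$ and the network cost is at most $\Psi_A(\delta)+O(\sum_{A'\subseteq A}W_{A'})$.

For $A=V$, we construct a single number $\Psi_V$ with the same guarantee and no congruence.

### 3.1 Buyers, sellers, and pieces.

Fix a node $A$. Let $\psi_K(\delta)$ be the minimum of $\sum_{p\in K_A}\psi_p(\delta_p)$ subject to $\sum\delta_p=\delta$. This function is convex, and $T_A$ routes any such choice.

For a child $v$, let $\delta^0_v$ minimize $\Psi_v$ among the multiples of $U$. Put $\mathrm{base}=\sum_v\Psi_v(\delta_v^0)$. For $1\le j<U$, as far as the domain allows, we place two *particles* at $z_v$:

- the $j$-th *buyer*, of value $\Psi_v(\delta_v^0+j-1)-\Psi_v(\delta_v^0+j)$;
- the $j$-th *seller*, of value $\Psi_v(\delta_v^0-j+1)-\Psi_v(\delta_v^0-j)$.

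By convexity, for any $b$ buyers and $a$ sellers of $v$, the value $\Psi_v(\delta_v^0+b-a)$ is at most $\Psi_v(\delta^0_v)$ minus their total value.

A *selection* is a set of particles together with a network that routes, with root $z_A$, the number of buyers minus the number of sellers at each portal. By R for the children, a selection lets us realize the children at total price $\mathrm{base}-\mathrm{value}+\mathrm{cost}$, up to the additive terms in R. Its *gain* is $\mathrm{value}-4\,\mathrm{cost}$.

**Definition 13.** A *piece* $\Pi$ has a center $c$ and a length $\ell$. It consists of at most $U$ sellers, joined to $c$ by a tree of length at most $\ell$, and at most $U$ buyers within distance $\ell$ of $c$. We use four kinds.

- A *trade* has equally many buyers and sellers.
- A *block* consists of exactly $U$ sellers or of exactly $U$ buyers.
- A *root piece* has center $z_A$.
- An *odd piece* of a hub $h=(c_h,R)$ consists of $U-f$ sellers, where $0<f<U$. It has $d(c,c_h)\le R$, and $\ell$ is at least the length of its tree plus $Rf/U$.

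Let $\mathrm{val}(\Pi)$ be the total value of a piece and $\pi(\Pi)$ the sum of its positive values. The piece is *significant* if $\mathrm{val}(\Pi)>2400\ell$.

A *switch* at $c$ is a set of $U$ sellers with a tree that joins them to $c$. In any selection, we may add its unselected sellers or remove its selected ones, and route the change to $c$ along the tree. This can change the amount at $c$ by any residue modulo $U$. It loses at most the total absolute value of these sellers.

Using Lemma 12 for each radius, we compute a switch at $c$. Let $\sigma(c)$ be its total absolute value plus its length, or $\infty$ if there is none. Then $\sigma(c)\le\sum|\mathrm{value}|+O(\mathrm{len})$ for every switch at $c$.

The next two lemmas are proved in Appendices D and E.

**Lemma 14.** Fix a constant $K\ge4$. Suppose that a network of cost $L$ routes, with root $z_A$, a vector $y$ that is supported on the portals of the children and has $|y_v|<U$. Let $Y$ consist of the first $y_v$ buyers or the first $-y_v$ sellers of each child. Then $Y$ contains disjoint pieces of total length $O(L)$, with exactly one root piece $\Pi_0$, such that:

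1. $\mathrm{val}(Y)\le\mathrm{val}(\Pi_0)+\sum_{\text{trades, blocks}}\mathrm{val}(\Pi)+3\sum_{\text{odd}}\max\{0,\mathrm{val}(\Pi)\}$.
2. The number of buyers minus the number of sellers of $\Pi_0$ is congruent to $\sum_vy_v$.
3. The odd pieces belong to hubs of the network. Any two of the same hub have at least $U$ sellers together. Each hub has either no significant odd piece or at least $K$ of them.

**Lemma 15.** We can compute weights $\kappa\ge0$ on the particles, with some total $P$, and a selection such that:

1. Each trade, block, and root piece has $\mathrm{val}(\Pi)\le\kappa(\Pi)+1200\ell$.
2. Take four or more disjoint odd pieces of positive value of one hub of radius $R$, any two of which have at least $U$ sellers together. Their total value is $O(R+\sum(\kappa(\Pi)+\ell))$.
3. The selection has nonnegative value and gain at least $P/1000-W_A$. It is of one of four kinds:
   - *pair kind:* buyer–seller pairs of positive value, any of which can be deleted;
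   - *buyer kind:* groups of $U$ buyers, any of which can be deleted;
   - *seller kind:* only sellers;
   - *root kind:* all buyers are collected by hubs at $z_A$.

There is also a version for trades alone. It gives weights $\kappa'$ of total $P'$ that satisfy item 1 for trades, and a selection of the pair kind with gain at least $P'/1000-W_A$.

### 3.2 Computing the functions.

For the root node, we use the selection of Lemma 15 and set $\Psi_V=\min\psi_K+\mathrm{base}-P/4000$.

Now let $A\ne V$. Let $\sigma_0$ be the minimum of $\sigma(z_A)$ and the least total absolute value of $U$ buyers. We call $A$ *flat* if the selection is not of the pair kind and $\sigma_0\le P/10^4$.

**Flat nodes.** We let $\Psi_A$ be the constant $\min\psi_K+\mathrm{base}-P/4000$ on $[-U,U]$. To verify R, we adjust the selection to an arbitrary residue.

If $\sigma_0=\sigma(z_A)$, we use the switch. Otherwise, suppose first that the selection is of the buyer kind and has at least two groups. Delete its least valuable group, and collect the required number of that group's best buyers by a hub at $z_A$. This keeps at least half of the value.

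In the remaining cases, we can collect all selected buyers by hubs at $z_A$ at extra cost at most $W_A$. Then we add or remove buyers of the set that attains $\sigma_0$. In every case, value minus cost is at least $P/4000-O(W_A)$.

**Other nodes.** Consider the empty selection and those computed selections that are of the pair kind and have nonnegative gain. Take one of maximum value $G$. Its cost is at most $G/4$, and $G\ge P'/1000-W_A$. The *rent* of a particle is the value of the pair that contains it, or zero. Its *prize* is its value minus its rent.

Let $\Gamma$ be the function of Lemma 12 for the sellers, with $c=z_A$, $\gamma=1$, and $r=W_A$. Let $\Gamma'(b)$ be the sum of the $b$ largest prizes of buyers, minus $bW_A/U$. Define the convex function
$$\Psi_A(\delta)=\mathrm{base}-G/2+\min\{\psi_K(\delta')-\Gamma(a)-\Gamma'(b):\ \delta'+b-a=\delta\}.$$
For R, join the $a$ sellers to $z_A$ and collect the $b$ buyers by $\lceil b/U\rceil$ hubs of radius $W_A$. Then delete the pairs that contain one of these particles. The rents pay for the deleted pairs.

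### 3.3 Bounding the cost.

Fix a network $N$ that routes $\delta$. For a node $v\ne V$, let $h_v$ be the minimum of $\Psi_v$ over the arguments congruent to $\sum_{p\in v}\delta_p$. Let $h_V=\Psi_V$.

Fix a node $A$. By convexity, the minimum for a child $v$ is attained at some $\delta_v^0+y_v$ with $|y_v|<U$. We take $y_v=0$ if $N$ does not cross $v$. With $Y$ as in Lemma 14, we have $\sum_vh_v=\mathrm{base}-\mathrm{val}(Y)$.

**A network for $y$.** Keep the elements of $N$ that cross a child of $A$. Move each vertex of a child $v$ to $z_v$ and each vertex outside $A$ to $z_A$, and add $T_A$.

The hubs that cross $A$ without being bad for it only take flow out of $A$. Let $e_v$ be the amount they take from child $v$. We replace them by hubs at $z_A$ of radius $\operatorname{diam}(A)$ that collect $e_v\bmod U$ from each child. The resulting network routes $y$. Let $L_A$ be its cost. We claim that
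$$\sum_AL_A=O\Bigl(\mathrm{cost}(N)+\sum_AW_A+\sum_{A\ne V}W_A\,\mathrm{bad}_A(N)\Bigr).\tag{6}$$

An element contained in $A$ is kept there only if $A$ is the smallest node that contains it. Its cost grows by at most twice the diameter of a child that it crosses. Either the element is bad for that child, or this diameter is less than four times its radius. An element that is bad for $A$ costs at most $W_A$ at $A$.

For the replacement hubs, consider the individual units of flow on hubs of $N$. The nodes at which a unit is counted in some $e_v$ form a path upward in the laminar family. Rank the units by the height of the top of this path.

At $A$, it suffices to pay for the $U$ highest-ranked units of each child. One hub, charged to $W_A$, pays for the best $U$ among all of these. Each other unit costs $\operatorname{diam}(A)/U<4R/U$, where $R$ is the radius of its hub. Such a unit is not among the best $U$ of $A$, so it is never paid for again. One more hub covers the rounding. This proves (6).

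**The inequality for one node.** We define weights $\kappa_v$ for the children, independent of $N$, such that for an absolute constant $c_0>0$,
$$h_A\le\sum_{p\in K_A}\psi_p(\delta_p)+\sum_vh_v+O(L_A+W_A)+\sum_v\kappa_v(\mathrm{touch}_v(N)-c_0).\tag{7}$$

Apply Lemma 14. An insignificant piece has value at most $2400\ell$. So items 1 and 2 of Lemma 15 give
$$\mathrm{val}(Y)\le\mathrm{val}(\Pi_0)+O(\kappa(Y)+L_A)\quad\text{and}\quad\mathrm{val}(Y)\le O(\kappa(Y)+L_A).\tag{8}$$
All particles of $Y$ belong to children that $N$ crosses. Let $C_1\ge1000$ be a large constant.

*Case 1: $A$ is flat or $A=V$.* Let $\kappa_v$ be a suitable constant times the $\kappa$-weight of the particles of $v$. The second bound in (8) and the term $-P/4000$ in $\Psi_A$ give (7).

*Case 2: $A$ is neither, and $P\le C_1(G+W_A)$.* Evaluate the minimum in $\Psi_A$ at the values $\delta_p$ on the core and at the numbers of sellers and buyers of $\Pi_0$. This has the right residue by Lemma 14. Lemma 12 and the first bound in (8) give
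$$h_A\le\sum_{p\in K_A}\psi_p(\delta_p)+\sum_vh_v+O(L_A+W_A)+O(\kappa(Y))+\mathrm{rent}(Y)-G/2.$$
Let $\kappa_v$ be the rent of the particles of $v$ plus a constant times their $\kappa$-weight. Then $\sum_v\kappa_v=O(G+W_A)$, and (7) follows.

*Case 3: all other nodes.* Here the selection of Lemma 15 is not of the pair kind, since otherwise Case 2 would apply. So $\sigma_0>P/10^4$. Also, $P>C_1W_A$.

We claim that there are fewer than $K$ significant blocks and no significant odd pieces. Otherwise, there are $K$ significant blocks, or $K$ significant odd pieces of one hub. The positive particles of such a piece form a root piece of length at most $\ell+W_A$. Hence
$$\pi\le\kappa(\Pi)+1200(\ell+W_A)\le\kappa(\Pi)+\pi/2+1200W_A.$$
So the two pieces of least $\kappa$-weight have $\pi=O(P/K+W_A)$. Each has length at most $\pi$ and total absolute value at most $2\pi$. One such block, or two such odd pieces, shows that $\sigma_0=O(P/K+W_A)$. The hidden constant does not depend on $K$ or $C_1$, so this is a contradiction once both are large.

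Now evaluate $\Psi_A$ as in Case 2, but at the particles of $\Pi_0$ together with the significant blocks. Their sellers can be joined to $z_A$ at cost $O(L_A+W_A)$, and there are $O(U)$ buyers. The trades have total value at most $\kappa'(Y)+O(L_A)$. The other pieces have total value $O(L_A)$.

Let $\kappa_v$ be the rent plus the $\kappa'$-weight of the particles of $v$. Again $\sum_v\kappa_v=O(G+W_A)$, and (7) follows.

*Proof of Lemma 6.* The constant $c_0$ does not depend on $\varepsilon$, so we can set $\varepsilon=\min\{c_0,1\}/3$. Sum (7) over all nodes and use (6) and R. The family consists of the nodes other than $V$, with the weights $W_A$ scaled by a constant.

If $\Delta$ is given, then $\sum_AW_A=O(\Delta)$. So each component of each network in the argument above has diameter $O(\Delta)$. It therefore suffices to allow only pieces, switches, and hubs that lie within distance $O(\Delta)$ of their centers. Then every element of $\hat N$ costs $O(\Delta)$.

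All domains have polynomial size. The value $\Psi_v(\delta^0_v)$ is at most the sum of the corresponding values for the vertices of $v$. By R, $\Psi_v$ is bounded below by $\sum_{p\in v}\min\psi_p-O(\sum_AW_A)$. Hence, for polynomially bounded input, so are the positive values of particles and the weights $\kappa_v$. We keep all function values and multipliers on a sufficiently fine polynomial grid, and the additive terms absorb the rounding. ∎

## A Proofs of Lemmas 5, 8, and 12.

We first put a flow into *forest form*. Represent each hub by a new vertex located at its center. Join it to the center by an edge of length zero and to each scope vertex by another edge. All these edges carry between $0$ and $U$ units.

While the edges whose flow is not divisible by $U$ contain a cycle, push flow around it until one of them becomes divisible. This respects the bounds. The edges whose flow is not divisible by $U$ now form a forest. Root each tree at the root of the network if it contains it, and otherwise at any original vertex.

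The flow from a vertex to its parent is congruent to the sum of $\delta$ over its subtree. A *fan child* of a hub is a scope vertex that is its child. It sends an amount $f\in(0,U)$, and these amounts sum to at most $U$.

*Proof of Lemma 5.* We process the forest upward. Each vertex hands to its parent a bundle of fewer than $U$ objects, together with a bound on their distance from it. The potential is the sum of these bounds, initially $\sum s_v$.

A link, or the edge from a hub to its parent, adds its length to the potential. The bundles of the fan children of a hub have at most $U$ objects in total. They form one bundle, which adds at most $R$.

To merge two bundles with bounds $r_1\ge r_2$, unite them if they have fewer than $U$ objects together. Otherwise, output a cluster consisting of all of the first bundle and part of the second. Its diameter is at most $2r_1$, and the potential drops by $r_1$. A single bundle of size $U$ is output in the same way.

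Only the root ends with a nonempty bundle. The total potential ever created is at most $2\,\mathrm{cost}(N)+\sum s_v$. ∎

*Proof of Lemma 8.* Process the clients by non-decreasing $b_p$. Raise $\alpha_p$ until an admissible ball of $p$ is tight for item 1. A client *contributes* to a ball if the ball is admissible for it and $\alpha_p>0$. Scan the tight balls by non-increasing radius, and keep a ball if it shares no contributor with a kept one. Items 1 and 2 hold.

For item 3, take an admissible ball of $p$ that was tight once $p$ had been processed. If it is not kept, it shares a contributor $q$ with a kept ball $(c,R)$ that is at least as large. The client $q$ was processed no later than $p$. Hence $a_p\le R\le b_q\le b_p$ and $d(p,c)\le30R$. ∎

The following is the gasoline lemma, in the form used in [4].

**Lemma 16.** Let $(a_j,b_j)$ be a cyclic sequence with sums $a\ne0$ and $b$, and let $\theta\in(0,1)$. There is a cyclic interval with sums exactly $\theta a$ and at most $\theta b$. Its last term has $a_j\ne0$ and may be taken fractionally.

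*Proof.* Start after a position where the partial sum of $b_j-(b/a)a_j$ is largest. From there, all partial sums of this quantity are nonpositive. Stop when the first coordinate first sums to $\theta a$. ∎

*Proof of Lemma 12.* If $r=0$, we sort the particles. Otherwise, we use the prize-collecting Steiner tree algorithm of [14], see also [8]. For nonnegative penalties $q$, it returns a tree $T\ni c$ such that for every tree $T^*\ni c$,
$$\mathrm{len}(T)+2q(\text{outside }T)\le2\bigl(\mathrm{len}(T^*)+q(\text{outside }T^*)\bigr).$$

Run it with lengths scaled by $8\gamma$ and penalties $\max\{0,\mathrm{prize}-\mu\}$. We get $Y_\mu$ and $T_\mu$ such that
$$H(\mu):=\mathrm{prize}(Y_\mu)-\mu|Y_\mu|-4\gamma\,\mathrm{len}(T_\mu)\ \ge\ \mathrm{prize}(Y)-\mu|Y|-8\gamma\,\mathrm{len}(T)$$
for all $Y$ and $T$. For each $a$, use binary search to find two close multipliers whose sets have sizes on either side of $a$, or equal to $a$. Let $\Gamma(a)$ be the minimum of $H(\mu)+\mu a$ over all multipliers tried in any of these searches. This gives item 1.

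For item 2, let the two sets $Y_1,Y_2$ have weights $1-\theta\ge\theta$ and average size $a$. Replace both trees by tours through $c$ and their particles, which at most doubles their lengths. If $\theta=0$, we are done. Otherwise, form a sequence by following the second tour. An edge gives the term $(0,\gamma\cdot\text{length})$, and a particle of $Y_2\setminus Y_1$ gives $(1,-\mathrm{prize})$. Append $(-1,\mathrm{prize})$ for each particle of $Y_1\setminus Y_2$.

Take the interval of Lemma 16, which has no fractional term because the target is integral. Apply its changes to $Y_1$. Buy the first tour, the path inside the interval, and one edge of length at most $r$ from this path to $c$. Then $\mathrm{prize}-\gamma\,\mathrm{len}$ is at least the average of $\mathrm{prize}(Y_i)-4\gamma\,\mathrm{len}(T_i)$, minus $\gamma r$. If the multipliers are close enough, this average is at least $\Gamma(a)-\gamma r$. ∎

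## B Proof of Lemma 11.

**Growing moats.** We maintain a partition of $V$ into *moats*, initially singletons, and loads $u_p$, initially zero. The *size* of a moat is
$$D(S)=\max_{p,q\in S}\bigl(d(p,q)+u_p+u_q\bigr).$$
During the process, we use $D(S)$ in place of $\operatorname{diam}(S)$ in the definition of bad elements.

A newly formed moat is *active* if it avoids $o$ and its bad elements have weight more than $\varepsilon$. Otherwise it is *dead*. The loads in active moats grow at unit rate. Let $y_S$ be the time for which $S$ grows, and let $y=\sum_Sy_S$. There are two kinds of events.

- If $u_p+u_q=d(p,q)$ for vertices in different moats, at least one of them active, we add the *tight* edge $pq$ and merge the two moats.
- If a hub of radius $R$ crosses three active moats of size at least $4R$, we merge them by two *extra* edges between vertices of the hub.

The sum of the sizes grows at rate $2$ per active moat. An event of the first kind does not increase it. An event of the second kind lowers it by at least $2R$, since the new size is at most $2R$ plus the two largest old sizes. So the extra edges have total length at most $4y$.

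At any time, an element is bad for at most three active moats. To bound $y$, group the active moats by their first dead superset. If this superset is formed at time $t$, call the growth of the group before time $t/2$ *early*. The number of active moats in a group never increases, so at least half of all growth is early.

Consider an element of cost $r$ that is bad for a moat growing early at a time $t'\ge2r$. One of its vertices keeps growing for another $2r$ time units. After that, the whole element lies in one moat. So it is bad for early-growing moats during at most $4r$ time units. Hence $\varepsilon y/2\le12\,\mathrm{cost}(\bar N)$.

**Choosing nodes.** We work top-down. For a node $A\ne V$, which will be a dead moat, start with the tree of added edges that spans it. Mark two vertices at maximum distance. For $A=V$, start with the tree that contains $o$ and mark $o$. The other final moats become children of $V$.

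Repeatedly delete a dead moat that has no marked vertex and is attached to the rest of the current tree by exactly one edge. What remains is $T_A$, and the maximal deleted moats are children of $A$. The marked vertices give $\operatorname{diam}(A)\le\mathrm{len}(T_A)$ for $A\neq V$. The bound on $\mathrm{bad}_A(\bar N)$ holds because $A$ is dead.

At any time before $T_A$ is complete, contracting the current moats turns $T_A$ into a tree with at most two dead leaves. So the degrees of the active moats sum to at most twice their number. Integrating over time, the tight edges of $T_A$ have length at most $2\sum y_S$, over the moats $S\subsetneq A$ that meet $K_A$. No moat is counted for two nodes. Thus $\sum_A\mathrm{len}(T_A)\le6y$. ∎

## C Proof of Lemma 7.

Give each connected component of $N_1\cup N_2$ its own mixing weight. Minimize the total price subject to total waste $\bar w$. A basic solution mixes in at most one component, and there the two plans have different waste. So we may assume that $N_1\cup N_2$ is connected and that plan 2 has weight $\theta\in(0,1/2]$. If this component avoids the root, choose any vertex as its root. Let $c_i=\mathrm{cost}(N_i)$.

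Apply Lemma 11 to $N_1\cup N_2$ with $\varepsilon=1/2$. Then no element is bad for a node. So each node $v\ne V$ is crossed by at least one element, and only by hubs that are centered outside $v$ and have radius more than $\operatorname{diam}(v)/4$.

Let $A$ be the parent of $v$, and take a smallest hub $(c,R)$ that crosses $v$. Its center cannot lie in a sibling of $v$. If $c\in K_A$, let the *collector* of $v$ be $(c,5R)$. Otherwise the hub crosses $A$, and we let the collector be a fixed vertex of $K_A$ with radius $\operatorname{diam}(A)$.

The collector contains $v$, and its radius is at most five times that of any hub crossing $v$. The distinct collectors have total radius $O(c_1+c_2)$.

**A sequence of events.** The sequence of a node $A$ follows a tour around $T_A$. Each tour edge is an event whose weight is its length.

On the first visit to a vertex $p$, we insert an event for $p$. Its weight is the cost of the elements of $N_2$ assigned to $p$, where each element is assigned to one of its vertices. To this we add $R/U$ for each unit that $p$ sends to a hub of radius $R$ in $N_2$.

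Then, for each collector centered at $p$, we insert an opening event, the sequences of the children of $A$ that use it, and a closing event. Both events have the radius of the collector as their weight. The sequence of $V$ has total weight $O(c_1+c_2)$.

Consider a cyclic interval that ends at a vertex $z$. Use plan 2 for the other vertices in the interval, plan 1 outside it, and any value at $z$. We show that this can be routed, with $z$ exempt, at cost $O(c_1+\Delta+\text{weight of the interval})$. The weight of $z$ is not needed.

Call a node *complete* if its sequence lies in the interval and it avoids $z$. Walk along the interval, skipping complete nodes. We jump from the center of a collector to a child, or back, only for children that are not complete. This takes $O(1)$ jumps per collector. Every collector that we use has an event in the interval, except possibly the innermost one that encloses the whole interval. That one has radius $O(\Delta)$.

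The walk is connected, and we buy it as links. It contains $z$ and all vertices of the interval outside complete nodes, so it routes their imbalances to $z$.

In each maximal complete node, keep the internal flow of $N_2$. Redirect its flow into crossing hubs to copies of its collector, whose center is on the walk. The weights pay for this.

Finally, keep the flow of $N_1$, but cancel all of it that involves vertices of complete nodes. Outside the walk, this unbalances only the centers of hubs that cross a maximal complete node. Link each such center to the center of that node's collector. This costs at most six times the radius of the hub, and it completes the routing.

**Choosing the interval.** Apply Lemma 16. The first coordinate of a vertex event is $w_v^2-w_v^1$. The second is $g_v(w_v^2)-g_v(w_v^1)$ plus a large constant times its weight. Other events have first coordinate $0$ and only the weight term.

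The interval gives waste exactly $\bar w$, so the interpolated value at $z$ is an integer. By convexity, $\sum g_v(w_v)+4\,\mathrm{cost}(N)$ is at most the average of the two sums $\sum g_v(w^i_v)$ plus $O(c_1+\theta c_2+\Delta)$. Since $1-\theta\ge1/2$, a large constant $\gamma_0$ proves the lemma. ∎

## D Proof of Lemma 14.

Process the forest form upward. Each subtree hands two possibly empty bundles to its parent:

- at most $U$ sellers, joined to the current vertex by a tree of length at most $s$;
- at most $U$ buyers, within distance $r$ of the current vertex.

The number of buyers minus the number of sellers stays congruent to the sum of $y$ over the subtree. The potential is the sum of all parameters $s$ and $r$, initially zero. *Carrying* both bundles over an edge increases it by twice the length of the edge.

Two bundles of the same kind are united if they have at most $U$ particles together. The new parameter is the sum for sellers and the maximum for buyers. Otherwise, we output a block that contains the whole bundle with the larger parameter, and keep the rest of the other bundle with its own parameter.

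The potential drops by at least half the length of any block we output. Merging two buyer bundles always lowers it by at least the smaller parameter.

We carry the bundles over all edges except those from fan children. Consider a hub of radius $R$. A fan child with flow $f$ has either $f$ more buyers than sellers, or $U-f$ more sellers than buyers. In the second case, call it *odd*. Designate $U-f$ of its sellers as its odd piece, of length $s+Rf/U$.

We choose the following children to carry, charging length $R$ for each.

1. Carry one fan child with the largest parameter $r$.
2. If at most $K+1$ of the other odd children have significant odd pieces, carry those children.
3. If at most two odd children remain, carry them.
4. Otherwise, carry the two remaining odd children whose odd pieces are least valuable. Let $f'$ be the total flow of the odd children that are not carried. Discard the $f'$ least valuable designated sellers of these two children.

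The flows sum to at most $U$, so step 4 has enough sellers. The discarded value is at most twice the positive part of the value of any one odd piece that is not carried.

For each child that is not carried, output a trade that exhausts its smaller bundle. If the child is odd, also output its odd piece. The discarding in step 4 restores the congruence. The buyers left over from these children number at most $U$. We put them in one bundle and merge it with the buyer bundle of the child from step 1.

Creating and merging that bundle does not increase the potential, and it leaves a drop of at least $\sum(s+r)$ over the children that are not carried. The drop pays, up to a constant, for all trees and radii of the pieces just output. The terms $Rf/U$ sum to at most $R$. Carrying adds $O(KR)$ per hub, so the total length is $O(L)$.

At the top of a tree that avoids $z_A$, the two bundles form a trade or a block. At $z_A$ they form $\Pi_0$. Items 1–3 follow from the construction. ∎

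## E Proof of Lemma 15.

Let $h=(c_h,R_h)$ range over all hubs with finite $\sigma(c_h)$ whose radius is a distance. Consider the linear program

$$\begin{aligned}\max\ \ &\sum_\Pi(\mathrm{val}(\Pi)-100\ell_\Pi)z_\Pi-100\sum_h(R_h+\sigma(c_h))z_h\\ \text{s.t.}\ \ &\sum_{\Pi\ni i}z_\Pi\le1&&\text{for each particle }i,\\ &\sum_{\Pi\ni i\text{ odd for }h}z_\Pi\le z_h&&\text{for each }h\text{ and }i,\qquad z\ge0.\end{aligned}$$

Its dual minimizes $\sum_i\kappa_i$ over $\kappa,\mu\ge0$, subject to
$$\mathrm{val}(\Pi)\le\kappa(\Pi)+\mu_h(\Pi)+100\ell_\Pi\quad\text{and}\quad\sum_i\mu_{h,i}\le100(R_h+\sigma(c_h)).$$
The term $\mu_h(\Pi)$ appears only for odd pieces of $h$.

To separate approximately, we enumerate the kind of the piece, its center, its hub, its numbers of particles, and its largest distance $r$ from the center. We choose the buyers by sorting and the sellers by Lemma 12 with $\gamma=100$. This finds a violated constraint unless all piece constraints hold with $1200$ in place of $100$.

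The ellipsoid method with binary search then gives a primal solution of polynomial support and a dual vector that satisfies the weaker constraints. Their objective values differ by at most $1/|V|$. This proves item 1.

**Item 2.** Summing the dual constraints bounds the total value by $\sum(\kappa(\Pi)+1200\ell)+100(R+\sigma(c_h))$. Take any four of the pieces, with positive parts $\pi_1\le\dots\le\pi_4$. The first two contain a switch, so
$$\sigma(c_h)\le2(\pi_1+\pi_2)+O\Bigl(R+\sum\ell\Bigr).$$

If the four pieces contain at least $U$ positive sellers, form a block from the best $U$. Otherwise, take all positive sellers and fill up the block from the first two pieces. In both cases, the block has value at least $(\pi_1+\pi_2)/2$ and length $O(R+\sum\ell)$. Item 1 applied to this block bounds $\pi_1+\pi_2$, which proves item 2.

**Item 3.** We may assume that $z_h\le1$ and that each piece in the support has $\mathrm{val}\ge100\ell$. We treat four classes separately: trades, root pieces, buyer blocks, and seller blocks together with odd pieces.

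Open each hub with probability $z_h/10$. Sample an odd piece of an open hub with probability $z_\Pi/(10z_h)$, and any other piece with probability $z_\Pi/100$. Given that a piece is sampled, each of its particles lies in another sampled piece with probability at most $0.11$.

For trades, fix a pairing within each piece. Keep the pairs of positive value whose particles lie in no other sampled piece. For root pieces, keep all positive particles.

For the other two classes, order the sampled pieces by length. Each particle is *owned* by the first piece that contains it. Link each piece that overlaps an earlier one to such a piece, at cost at most $2\ell$. This gives a forest of pieces, and the first piece of each tree owns all its particles. In each tree, proceed as follows.

- If at least $U$ positive particles are owned, select the best ones, as many as the largest possible multiple of $U$.
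- Otherwise, select all positive owned particles and fill up to $U$ from the first piece. If that piece is odd and has too few sellers, send the missing amount, at most $f$, through its hub.

Finally, balance the center of each open hub with its switch.

Before the switches are used, a tree has value at least half the sum of two terms: the value of its first piece, and the positive value owned by its other pieces. Suppose that a sampled piece is not first in its tree with probability $q$. Its expected contribution to this sum is at least
$$(1-q)\,\mathrm{val}+\max\{0,q-0.11\}\,\pi\ \ge\ 0.89\,\mathrm{val}.$$

In every class, the expected value before switching is therefore at least $\sum z_\Pi\mathrm{val}(\Pi)/250$. A sampled piece costs at most $4\ell$. An open hub lowers the gain by at most $4(R_h+\sigma(c_h))$. So the expected gain is at least $1/250$ of the class's share of the objective.

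The best class has expected gain at least $P/1000-W_A$. We use the empty selection if its gain is larger, so the value is nonnegative.

These estimates involve at most four coins at a time. For any given biases, one can construct in polynomial time a distribution of polynomial support in which every four coins are independent [19]. We try all of its outcomes. Restricting the program to trades gives the second version. ∎

## References

1. H.-C. An, M. Singh, O. Svensson. LP-based algorithms for capacitated facility location. *SIAM J. Comput.*, 2017.
2. S. Bandyapadhyay, W. Lochet, S. Saurabh. FPT constant-approximations for capacitated clustering to minimize the sum of cluster radii. *SoCG*, 2023.
3. Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. *FOCS*, 1996.
4. A. Berger, V. Bonifaci, F. Grandoni, G. Schäfer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. *Math. Program.*, 2011.
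5. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988. (Background on the ellipsoid method.)
6. M. Buchem, K. Ettmayr, H. K. K. Rosado, A. Wiese. A $(3+\epsilon)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. *SODA*, 2024.
7. M. Charikar, R. Panigrahy. Clustering to minimize the sum of cluster diameters. *J. Comput. Syst. Sci.*, 2004.
8. F. Chudak, T. Roughgarden, D. Williamson. Approximate $k$-MSTs and $k$-Steiner trees via the primal-dual method and Lagrangean relaxation. *Math. Program.*, 2004.
9. H. Dai, S. Li. Capacitated sum of radii: improved FPT approximations and hardness bounds. arXiv:2612.07177.
10. H. Feng, Z. Li, C. Fan, J. Huang, Q. Feng. Optimal FPT approximations for capacitated sum of radii. arXiv:2612.36267.
11. A. Filtser, A. Gadekar. FPT approximations for capacitated sum of radii and diameters. arXiv:2409.04984.
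12. Z. Friggstad, M. Jamshidian. Improved polynomial-time approximations for clustering with minimum sum of radii or diameters. *ESA*, 2022.
13. M. Gibson, G. Kanade, E. Krohn, I. Pirwani, K. Varadarajan. On metric clustering to minimize the sum of radii. *Algorithmica*, 2010.
14. M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.
15. F. Grandoni, A. Gupta, J. Yadav. A PTAS for the minimum sum of radii problem. arXiv:2612.20647.
16. T. Inamdar, K. Varadarajan. Capacitated sum-of-radii clustering: an FPT approximation. *ESA*, 2020.
17. K. Jain, V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *J. ACM*, 2001.
18. R. Jaiswal, A. Kumar, J. Yadav. FPT approximation for capacitated sum of radii. arXiv:2401.06714.
19. D. Koller, N. Megiddo. Constructing small sample spaces satisfying given constraints. *SIAM J. Discrete Math.*, 1994.
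20. J. Zhao, M. Xiao. A constant-factor approximation for capacitated-cable facility location with hard facility capacities. arXiv:2611.40341.
21. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.
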